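\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Tbb{{\mathbb T}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\eps{\epsilon}
\newcommand\Qt{{\widetilde Q}}
\newcommand\vnt{\mathbin{\overline\otimes}}

\begin{document}

\title[Almost commuting non-normal operators]{Almost commuting non-normal operators and Rosenthal's problem up to bounded amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that contractions in the hyperfinite II$_1$ factor that almost commute in the $2$-norm are close to commuting contractions.
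No normality is assumed, and any fixed number of operators is allowed.
For matrices, this answers Rosenthal's question about the normalized Hilbert--Schmidt norm affirmatively,
once each matrix is replaced by a direct sum of boundedly many copies of itself.
The approximating operators can be taken simultaneously diagonalizable, and for this stronger conclusion the extra copies are shown to be necessary.
The proof uses joint Haagerup--Schultz projections to split a commuting tuple into nearly scalar pieces.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

By a theorem of Motzkin and Taussky~\cite{MT55}, every commuting pair of complex matrices is a limit of simultaneously diagonalizable pairs.
This fails in general for three or more matrices (see~\cite{Ge61} and~\cite{Gu92}).
For matrices that only almost commute, even the existence of commuting matrices nearby is in doubt.
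Let $\|\cdot\|_2$ be the normalized Hilbert--Schmidt norm.
The following question goes back to Rosenthal~\cite{Ro69}.

\begin{ques}\label{q:Ros}
Given $\eps>0$, is there $\delta>0$ such that, for every $n$, any contractions $A,B\in M_n(\Cpx)$ with $\|AB-BA\|_2\le\delta$
are within $\eps$, in $\|\cdot\|_2$, of commuting matrices?
\end{ques}

The answer is yes for self-adjoint, unitary and normal matrices;
see Hadwin and Li~\cite{HL09}, Glebsky~\cite{Gl10}, Filonov and Kachkovskiy~\cite{FiK10}, Hadwin and Shulman~\cite{HSh18} and, for recent estimates, Bansil and Kachkovskiy~\cite{BK26}.
It is enough that one of the two matrices be normal.
When neither is normal, the closest work that we know is that of Ioana~\cite{Io25}, whose introduction surveys the problem.
He gave a negative answer to the variant in which $A$ is to commute with both $B$ and $B^*$, and left Question~\ref{q:Ros} itself open.
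For the operator norm, the answer is no, by an example of Choi~\cite{Ch88}.

In this paper, we settle the question for arbitrary contractions in the hyperfinite II$_1$ factor,
and we settle it for arbitrary contractive matrices if one is permitted to replace $A$ by $A\otimes1_N$, with $N$ independent of $n$.
This replacement changes neither $\|\cdot\|_2$ nor any other normalized trace of a polynomial in the matrices and their adjoints.
We do not decide Question~\ref{q:Ros} with $N=1$, except for band matrices.
(For other stability problems in which the dimension is allowed to grow, see~\cite{BL20} and~\cite{LS26}.)

Let $\Mcal$ be a von Neumann algebra with a normal, faithful, tracial state $\tau$, and let $\|x\|_2=\tau(x^*x)^{1/2}$.
A tuple $T=(T_1,\ldots,T_d)$ in $\Mcal$ is {\em contractive} if $\|T_i\|\le1$ for all $i$,
and {\em $\delta$-commuting} if $\|T_iT_j-T_jT_i\|_2\le\delta$ for all $i$ and $j$.
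We write $\|T\|_2=\max_i\|T_i\|_2$.
We call $T$ {\em diagonalizable} if
\begin{equation}\label{eq:diag}
T_i=S\bigg(\sum_{k=1}^m\lambda_{k,i}\,p_k\bigg)S^{-1},\qquad(1\le i\le d),
\end{equation}
for scalars $\lambda_{k,i}$, projections $p_1,\ldots,p_m\in\Mcal$ with sum $1$ and an invertible $S\in\Mcal$.
We call it {\em $C$-diagonalizable} if, in addition, $m\le C$ and $\|S\|\,\|S^{-1}\|\le C$.
Diagonalizable tuples are, in particular, commuting.
Our main result is the following.

\begin{thm}\label{thm:main}
For every $d\ge1$ and $\eps>0$, there are $\delta>0$ and $C\ge1$ with the following property.
For every $(\Mcal,\tau)$, every contractive, $\delta$-commuting $d$-tuple $T$ in $\Mcal$ and every integer $N\ge C$,
there is a contractive, $C$-diagonalizable $d$-tuple $T'$ in $\Mcal\otimes M_N(\Cpx)$ such that
\[
\|T\otimes1_N-T'\|_2<\eps.
\]
\end{thm}

The case $\Mcal=M_n(\Cpx)$ is the amplified form of Rosenthal's question.
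A McDuff factor, namely, a II$_1$ factor that absorbs the hyperfinite one tensorially, already contains room for the amplification.

\begin{cor}\label{cor:McDuff}
For every $d\ge1$ and $\eps>0$, there is $\delta>0$ such that every contractive, $\delta$-commuting $d$-tuple in a McDuff factor $\Mcal$
is within $\eps$, in $\|\cdot\|_2$, of a contractive, diagonalizable tuple in $\Mcal$.
In particular, this holds in the hyperfinite II$_1$ factor.
\end{cor}

Theorem~\ref{thm:main} will be deduced from a statement about exactly commuting operators.
It is a version of the Motzkin--Taussky theorem that holds for tuples of every length.

\begin{thm}\label{thm:exact}
Let $T$ be a contractive, commuting $d$-tuple in $\Mcal$ and let $\Fc$ be a II$_1$ factor.
Then $T\otimes1$ is a $\|\cdot\|_2$-limit of contractive, diagonalizable tuples in $\Mcal\vnt\Fc$.
\end{thm}

The main tool is the lattice of joint Haagerup--Schultz projections of a commuting tuple.
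These projections were introduced by Schultz~\cite{S06}, building on her work with Haagerup~\cite{HS09}.
Charlesworth, Dykema, Sukochev and Zanin~\cite{CDSZ} established their lattice properties and used them to obtain simultaneous upper triangular forms.
In Section~\ref{sec:split}, we use the same properties to intertwine $T$ with a direct sum of tuples $\lambda_k+Q_k$, where $\lambda_k\in\Cpx^d$ and $Q_k$ has small norm.

The rest of the argument is in Section~\ref{sec:approx}.
If $Q$ is injective and $G$ is a nilpotent matrix, then $Q\otimes G$ is intertwined with $1\otimes G$, which is easy to approximate by diagonalizable operators.
We take $G=g(J)$, where $J$ is a long Jordan block and $g$ is a polynomial that vanishes at $0$ and is close to $1$ on most of the unit circle.
On the remainder of the circle $g$ is very large, which is why the $Q_k$ must be small.
One difficulty remains.
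We have no control on the angles between the pieces, so replacing each $\lambda_k+Q_k$ by $\lambda_k+gQ_k$ is not a small perturbation of $T$.
Replacing it by $g(\lambda_k+Q_k)$ is a small perturbation, and the two differ by the scalars $(g-1)\lambda_k$.
We absorb these scalars exactly, by adding a small, uniformly distributed random vector to $T$.

Tensoring with a truncated shift is a familiar way to produce nilpotent approximants (compare~\cite{CD24}),
and the role of $g$ is that of an analytic disc in Poletsky's theory~\cite{Po93}.
The changes of inner product in Sections~\ref{sec:limits} and~\ref{sec:split} are variants of Rota's construction~\cite{Rota60}.

The remaining sections are as follows.
Section~\ref{sec:prelims} recalls what we need about determinants and joint Haagerup--Schultz projections.
Section~\ref{sec:limits} shows that being a limit of contractive, diagonalizable tuples passes through injective intertwiners.
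Section~\ref{sec:almost} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:McDuff}, and applications to matricial approximation and to band matrices.
In Section~\ref{sec:nec}, we show that Theorem~\ref{thm:main} is false without amplification.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We fix $d\ge1$, and a {\em tuple} is always a $d$-tuple.
For a commuting tuple $T$ and a multi-index $\alpha\in\{0,1,2,\ldots\}^d$, we write $T^\alpha=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$ and $|\alpha|=\alpha_1+\cdots+\alpha_d$.
We write $\Tbb$ for the unit circle and $\|g\|_\infty$ for the supremum of $|g|$ on $\Tbb$.

The algebra $\Mcal$ acts on $L^2(\Mcal,\tau)$, and it need not have separable predual.
On bounded sets, strong convergence is the same as convergence in $\|\cdot\|_2$.
Since $\Mcal$ is finite, an element is injective if and only if it has dense range, and then its polar part is unitary.
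A corner $q\Mcal q$ is given the normalized trace, unless we say otherwise.

For positive, invertible $H,H'\in\Mcal$, positive $R\in\Mcal$ and arbitrary $x\in\Mcal$, we have
\begin{align}
R\le H^{-1}&\iff R^{1/2}HR^{1/2}\le1,\label{eq:order1}\\
x^*Hx\le H'&\iff x(H')^{-1}x^*\le H^{-1}.\label{eq:order2}
\end{align}
Indeed, both sides of~\eqref{eq:order1} say that $H^{1/2}R^{1/2}$ is a contraction,
and both sides of~\eqref{eq:order2} say that $H^{1/2}x(H')^{-1/2}$ is one.

\subsection{Determinants and Brown measure}

For a projection $q\in\Mcal$ and $x\in q\Mcal q$, let
\[
\ell_q(x)=\tau(\log|x|)\in[-\infty,\infty),
\]
where the logarithm is computed in $q\Mcal q$ and the trace is {\em not} renormalized.
We put $\ell=\ell_1$ and $\ell_0=0$.
Thus, $\ell$ is the logarithm of the Fuglede--Kadison determinant.
The facts in this paragraph and the next are found in~\cite{FK52} and~\cite{B86}.
We have $\ell_q(xy)=\ell_q(x)+\ell_q(y)$ and $\ell_q(x^*)=\ell_q(x)$, and $\ell_q$ is increasing on positive elements.
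If $\ell_q(x)>-\infty$, then $x$ is injective on the range of $q$.
For $q\ne0$, the Brown measure $\nu^{(q)}_x$ of $x$ in $q\Mcal q$ is a probability measure on the spectrum of $x$ that satisfies
\begin{equation}\label{eq:Brown}
\ell_q(x-\lambda q)=\tau(q)\int_\Cpx\log|z-\lambda|\,d\nu_x^{(q)}(z),\qquad(\lambda\in\Cpx).
\end{equation}
In particular, this quantity is finite for Lebesgue almost every $\lambda$.
We write $\nu_x=\nu_x^{(1)}$.

If $f$ is an $x$-invariant projection and $e=1-f$, then
\begin{equation}\label{eq:tri}
\ell(x)=\ell_f(xf)+\ell_e(ex),\qquad\nu_x=\tau(f)\nu^{(f)}_{xf}+\tau(e)\nu^{(e)}_{ex},
\end{equation}
where terms belonging to a zero projection are omitted.

We will also use Jacobi's identity: if $H$ is positive and invertible and $e+f=1$ are projections, then
\begin{equation}\label{eq:Jacobi}
\ell(H)=\ell_f(fHf)-\ell_e(eH^{-1}e).
\end{equation}
To see it, apply $\ell$ to $H(f+H^{-1}e)=Hf+e$ and use~\eqref{eq:tri}, noting that $f$ is invariant under $f+H^{-1}e$ and $e$ is invariant under $Hf+e$.

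\subsection{Joint Haagerup--Schultz projections}

The next theorem collects the parts of Theorems~6.6 and~6.9 of~\cite{CDSZ} that we need.

\begin{thm}[\cite{S06}, \cite{CDSZ}]\label{thm:joint}
Let $T$ be a commuting tuple in $\Mcal$.
There are a Borel probability measure $\nu_T$ on $\Cpx^d$, whose marginals are $\nu_{T_1},\ldots,\nu_{T_d}$,
and projections $P(T:Z)\in\Mcal$, indexed by the Borel sets $Z\subseteq\Cpx^d$, such that
\begin{enumerate}[(a)]
\item $P(T:Z)$ is invariant under every $T_i$ and has trace $\nu_T(Z)$;
\item $P(T:Z\cup Z')=P(T:Z)\vee P(T:Z')$ and $P(T:Z\cap Z')=P(T:Z)\wedge P(T:Z')$;
\item if $Z=Z_1\times\cdots\times Z_d$ and $E=P(T:Z)\ne0$, then $\nu^{(E)}_{T_iE}$ is concentrated in $Z_i$, for every $i$.
\end{enumerate}
\end{thm}

\section{Limits of diagonalizable tuples}\label{sec:limits}

\begin{defi}
Let $\Dc(\Mcal)$ be the $\|\cdot\|_2$-closure of the set of contractive, diagonalizable tuples in $\Mcal$.
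\end{defi}

Elements of $\Dc(\Mcal)$ are contractive and commuting, and $\Dc(\Mcal)$ is invariant under unitary conjugation.
It is also closed under finite direct sums:
if $p_1,\ldots,p_m$ are nonzero projections with sum $1$ and $T^{(k)}\in\Dc(p_k\Mcal p_k)$, then $\sum_kT^{(k)}\in\Dc(\Mcal)$.
The aim of this section is Proposition~\ref{prop:inter}.
We begin with a lemma that repairs norms by a similarity close to the identity.

\begin{lemma}\label{lem:repair}
For $K\ge1$ and $0<r<1$, there is a constant $\kappa=\kappa(d,K,r)$ with the following property.
Let $X$ be a commuting tuple in $\Mcal$ with $\|X^\alpha\|\le K$ for all $\alpha$, and let $T$ be any contractive tuple in $\Mcal$.
Then there is $S\in\Mcal$ with $1\le S\le\kappa$ such that $X'=rSXS^{-1}$ is contractive and
\[
\|X'-rX\|_2\le\kappa\|X-T\|_2^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\Theta=\sum_{i=1}^d(X_i^*X_i-1)_+$, and let
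\[
H=1+\sum_\alpha r^{2|\alpha|}(X^\alpha)^*\Theta X^\alpha,\qquad S=H^{1/2}.
\]
The series converges in norm, and $1\le H\le1+dK^4(1-r^2)^{-d}$.
Since the $X_i$ commute and $X_i^*X_i\le1+\Theta$, we have
\[
r^2X_i^*HX_i=r^2X_i^*X_i+\sum_{\alpha:\,\alpha_i\ge1}r^{2|\alpha|}(X^\alpha)^*\Theta X^\alpha\le H.
\]
Thus, $X'$ is contractive.

From $X_i^*X_i-1\le X_i^*X_i-T_i^*T_i$, we get
\[
\tau\big((X_i^*X_i-1)_+\big)\le\|X_i^*X_i-T_i^*T_i\|_2\le(K+1)\|X-T\|_2.
\]
Using $(t^{1/2}-1)^2\le t-1$ for $t\ge1$, we obtain
\[
\|S-1\|_2^2\le\tau(H-1)\le K^2(1-r^2)^{-d}\,d(K+1)\,\|X-T\|_2.
\]
Finally, $X_i'S=rSX_i$ gives $X_i'-rX_i=X_i'(1-S)+r(S-1)X_i$, so that $\|X'-rX\|_2\le(1+K)\|S-1\|_2$.
\end{proof}

\begin{prop}\label{prop:inter}
Let $D\in\Dc(\Mcal)$ and let $T$ be a contractive tuple in $\Mcal$.
Suppose $YD_i=T_iY$ for all $i$, where $Y\in\Mcal$ is injective.
Then $T\in\Dc(\Mcal)$.
\end{prop}
\begin{proof}
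First suppose $Y$ is invertible.
Choose contractive, diagonalizable tuples $D^{(j)}$ converging to $D$ and let $X^{(j)}=YD^{(j)}Y^{-1}$.
These tuples are diagonalizable, converge to $T$ and satisfy the hypothesis of Lemma~\ref{lem:repair} with $K=\|Y\|\,\|Y^{-1}\|$.
For each $r<1$, that lemma provides contractive, diagonalizable tuples converging to $rT$.
Letting $r\to1$, we get $T\in\Dc(\Mcal)$.

In general, after conjugating $T$ by the polar part of $Y$, we may assume $Y\ge0$.
For $s>0$, let $Y_s=(Y^2+s)^{1/2}$ and $T^{(s)}=Y_sDY_s^{-1}$.
We have $D_i^*D_i\le1$ and
\[
D_i^*Y^2D_i=YT_i^*T_iY\le Y^2.
\]
Hence $D_i^*Y_s^2D_i\le Y_s^2$, so $T^{(s)}$ is contractive.
By the first case, $T^{(s)}\in\Dc(\Mcal)$.
As $s\to0$, we have $Y_s\to Y$ in norm and, because $Y$ is injective, $Y_s^{-1}Y\to1$ strongly.
Therefore,
\[
T_i^{(s)}Y=Y_sD_i\,(Y_s^{-1}Y)\longrightarrow YD_i=T_iY
\]
strongly.
Since $Y$ has dense range and the $T_i^{(s)}$ are contractions, $T_i^{(s)}\to T_i$ strongly.
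Thus, $T\in\Dc(\Mcal)$.
\end{proof}

\section{Splitting a commuting tuple into nearly scalar pieces}\label{sec:split}

The restriction of $T$ to a joint Haagerup--Schultz subspace has its Brown measure in a small set, but its spectrum may still be large.
So Rota's series, which would make its norm small, need not converge in norm.
We show that it nevertheless defines a densely defined quadratic form.
The argument is a determinant version of Garsia's proof~\cite{Ga65} of the maximal ergodic theorem.

\begin{lemma}\label{lem:Rota1}
Suppose $Q\in\Mcal$, $\ell(Q)>-\infty$ and $\nu_Q$ is concentrated in the open unit disk.
For $m\ge1$, let
\[
H_m=\sum_{j=0}^{m-1}(Q^j)^*Q^j,\qquad R_m=H_m^{-1}.
\]
Then the strong limit $R$ of the decreasing sequence $(R_m)$ is injective.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:rec}
Q^*H_mQ=H_{m+1}-1.
\end{equation}
By~\eqref{eq:order2}, this gives $QR_{m+1}Q^*\le R_m$ and, hence, $QRQ^*\le R$.
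Let $f$ be the support projection of $R$ and let $e=1-f$.
Then $eQRQ^*e=0$, so $f$ is $Q$-invariant.
Suppose, to obtain a contradiction, that $e\ne0$.
By~\eqref{eq:Brown}, \eqref{eq:tri} and the hypothesis on $\nu_Q$, the numbers $\ell_f(Qf)$ and $\ell_e(eQ)$ are finite and
\begin{equation}\label{eq:neg}
\ell_e(eQ)<0.
\end{equation}

Let $R_m'$ be the inverse of $fH_mf$ in $f\Mcal f$.
Compressing~\eqref{eq:rec} gives
\[
(Qf)^*(fH_mf)(Qf)=fH_{m+1}f-f.
\]
Taking determinants here and in~\eqref{eq:rec}, we get
\begin{align}
2\ell(Q)&=\ell(H_{m+1})-\ell(H_m)+\ell(1-R_{m+1}),\label{eq:det1}\\
2\ell_f(Qf)&=\ell_f(fH_{m+1}f)-\ell_f(fH_mf)+\ell_f(f-R'_{m+1}).\label{eq:det2}
\end{align}
In particular, all terms in these equations are finite.
Subtracting~\eqref{eq:det2} from~\eqref{eq:det1} and using~\eqref{eq:tri} and~\eqref{eq:Jacobi}, we obtain
\[
2\ell_e(eQ)=\big(\ell_e(eR_me)-\ell_e(eR_{m+1}e)\big)+\ell(1-R_{m+1})-\ell_f(f-R'_{m+1}).
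\]
The term in parentheses is nonnegative, since $R_{m+1}\le R_m$.

By~\eqref{eq:order1}, $R^{1/2}H_mR^{1/2}\le1$.
Since $R\in f\Mcal f$, this says $R^{1/2}(fH_mf)R^{1/2}\le f$, and~\eqref{eq:order1}, applied in $f\Mcal f$, gives $R\le R_m'$.
Thus,
\[
\ell_f(f-R'_{m+1})\le\ell_f(f-R)=\ell(1-R),
\]
and consequently
\begin{equation}\label{eq:lower}
2\ell_e(eQ)\ge\ell(1-R_{m+1})-\ell(1-R).
\end{equation}
Now
\[
-\ell(1-R_m)=\sum_{j=1}^\infty\frac{\tau(R_m^j)}j.
\]
Each term decreases to $\tau(R^j)/j$ as $m\to\infty$, and the sum is finite when $m=2$, by~\eqref{eq:det1}.
By dominated convergence, the right hand side of~\eqref{eq:lower} tends to $0$.
This contradicts~\eqref{eq:neg}.
\end{proof}

\begin{lemma}\label{lem:Rota2}
Let $0<r\le1$ and $\rho=(r^2/18)^{d/2}$.
Let $Q$ be a commuting tuple in $\Mcal$ such that, for every $i$, we have $\|Q_i\|\le3$ and $\ell(Q_i)>-\infty$, and $\nu_{Q_i}$ is concentrated in $\{z\mid|z|<\rho\}$.
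Then there are an injective $W\in\Mcal$ and a commuting tuple $\Qt$ of injective elements of $\Mcal$ such that
\[
\|\Qt_i\|\le r,\qquad W\Qt_i=Q_iW,\qquad(1\le i\le d).
\]
\end{lemma}
\begin{proof}
Let
\[
H_m=\sum_{|\alpha|<m}r^{-2|\alpha|}(Q^\alpha)^*Q^\alpha,\qquad H_m^{(i)}=\sum_{j=0}^{m-1}\rho^{-2j}(Q_i^j)^*Q_i^j,
\]
and let $R$ and $R^{(i)}$ be the strong limits of their inverses.
By Lemma~\ref{lem:Rota1}, applied to $Q_i/\rho$, each $R^{(i)}$ is injective.

We claim that $R$ is injective.
If the largest entry of $\alpha$ is $\alpha_i=j$, then $|\alpha|\le dj$, and so
\[
r^{-2|\alpha|}(Q^\alpha)^*Q^\alpha\le(9/r^2)^{dj}(Q_i^j)^*Q_i^j.
\]
For given $i$ and $j$, there are at most $(j+1)^{d-1}\le2^{dj}$ such $\alpha$.
Hence $H_m\le\sum_iH_m^{(i)}$.
For $s>0$, let $e_i=1_{[s,\infty)}(R^{(i)})$ and $e=e_1\wedge\cdots\wedge e_d$.
Since $se_i\le(H_m^{(i)})^{-1}$, it follows from~\eqref{eq:order1} that $e_iH_m^{(i)}e_i\le1/s$.
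Thus, $eH_me\le d/s$ for all $m$, and~\eqref{eq:order1} gives $(s/d)e\le R$.
As $s\to0$, we have $\tau(e)\to1$.
This proves the claim.

Since the $Q_i$ commute, $r^{-2}Q_i^*H_mQ_i\le H_{m+1}$.
By~\eqref{eq:order2} and passage to the limit, $Q_iRQ_i^*\le r^2R$.
Let $W=R^{1/2}$.
Douglas' lemma~\cite{Do66} provides $\Qt_i$ with $\|\Qt_i\|\le r$ and $Q_iW=W\Qt_i$.
Because $W$ is injective, $\Qt_i$ is unique, so it belongs to $\Mcal$, and the $\Qt_i$ commute.
Because $Q_iW$ is injective, so is $\Qt_i$.
\end{proof}

Here is the main result of this section.

\begin{prop}\label{prop:split}
Let $T$ be a contractive, commuting tuple in $\Mcal$ and let $0<r\le1$.
Then there are nonzero projections $p_1,\ldots,p_m\in\Mcal$ with sum $1$, points $\lambda_k\in\Cpx^d$,
commuting tuples $Q_k$ of injective elements of $p_k\Mcal p_k$ and an injective $X\in\Mcal$, such that
\[
|\lambda_{k,i}|\le\|T_i\|+r,\qquad\|Q_{k,i}\|\le r,
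\]
and such that the operators $T_i^0=\sum_{k=1}^m(\lambda_{k,i}p_k+Q_{k,i})$ satisfy $XT_i^0=T_iX$ for all $i$.
\end{prop}
\begin{proof}
Let $\rho$ be as in Lemma~\ref{lem:Rota2}, and note that $\rho\le r$.
For each $i$, partition the disk $\{z\mid|z|\le\|T_i\|\}$ into finitely many Borel sets of diameter less than $\rho$.
Let
\[
Z_k=Z_{k,1}\times\cdots\times Z_{k,d},\qquad(1\le k\le m),
\]
be those products of these sets that have positive $\nu_T$-measure, and let $E_k=P(T:Z_k)$.
Put $F_0=0$ and $F_k=E_1\vee\cdots\vee E_k$.
By Theorem~\ref{thm:joint}, we have $F_m=1$ and $E_k\wedge F_{k-1}=0$.
By Kaplansky's formula, $p_k=F_k-F_{k-1}$ is equivalent to $E_k$.
Choose $v_k\in\Mcal$ with $v_k^*v_k=p_k$ and $v_kv_k^*=E_k$.

The set of $\lambda$ for which $Z_{k,i}\subseteq\{z\mid|z-\lambda|<\rho\}$ has nonempty interior.
By the remark following~\eqref{eq:Brown}, it contains a point $\lambda_{k,i}$ with
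\[
\ell_{E_k}\big((T_i-\lambda_{k,i})E_k\big)>-\infty.
\]
Then $|\lambda_{k,i}|\le\|T_i\|+r$ and $\|T_i-\lambda_{k,i}\|\le3$.
By Theorem~\ref{thm:joint}(c), Lemma~\ref{lem:Rota2} applies to the tuple $((T_i-\lambda_{k,i})E_k)_{i=1}^d$ in $E_k\Mcal E_k$.
Let $W_k$ and $\Qt_k$ be the elements it provides, and set
\[
Q_{k,i}=v_k^*\Qt_{k,i}v_k,\qquad X=\sum_{k=1}^mW_kv_k.
\]
Then $Xp_k=W_kv_k$ and
\[
T_iXp_k=W_k(\lambda_{k,i}+\Qt_{k,i})v_k=X(\lambda_{k,i}p_k+Q_{k,i}).
\]
Summing over $k$ gives $T_iX=XT_i^0$.
The range projection of $X$ dominates every $E_k$, so it is $1$.
Thus, $X$ is injective.
\end{proof}

\section{Approximation by diagonalizable tuples}\label{sec:approx}

In this section, we prove Theorem~\ref{thm:exact}.
Let $J\in M_N(\Cpx)$ be the nilpotent shift, $J=\sum_{j=0}^{N-2}e_{j+1,j}$.
For $G\in M_N(\Cpx)$, we write $G_i$ for the copy of $G$ in the $i$-th factor of $M_N(\Cpx)^{\otimes d}$.

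\begin{lemma}\label{lem:nil}
Let $Q$ be a commuting tuple of injective elements of $\Mcal$ and let $G\in M_N(\Cpx)$ be similar to $J$.
Let $\lambda\in\Cpx^d$ satisfy $|\lambda_i|+\|Q_i\|\,\|G\|<1$ for all $i$.
Then
\[
(\lambda_i+Q_i\otimes G_i)_{i=1}^d\in\Dc\big(\Mcal\otimes M_N(\Cpx)^{\otimes d}\big).
\]
\end{lemma}
\begin{proof}
Choose $t>0$ with $|\lambda_i|+t<1$ for all $i$, and let $D_i=\lambda_i+t(1\otimes J_i)$.
If we replace $J$ by a sufficiently close diagonalizable matrix, then $D$ is replaced by a contractive, diagonalizable tuple.
So $D\in\Dc(\Mcal\otimes M_N(\Cpx)^{\otimes d})$.

Write $G=sJs^{-1}$ and let
\[
Y_0=\sum_{\alpha\in\{0,\ldots,N-1\}^d}t^{-|\alpha|}\,Q^\alpha\otimes e_{\alpha,\alpha},\qquad Y=(1\otimes s^{\otimes d})Y_0,
\]
where $e_{\alpha,\alpha}$ are the diagonal matrix units.
Then $Y$ is injective.
Since $J_i$ raises $\alpha_i$ by one and the $Q_i$ commute, we have $Y_0\,t(1\otimes J_i)=(Q_i\otimes J_i)Y_0$.
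Hence $YD_i=(\lambda_i+Q_i\otimes G_i)Y$, and Proposition~\ref{prop:inter} applies.
\end{proof}

In what follows, $\Omega$ is a standard probability space, and $L^\infty(\Omega)$ is embedded unitally in the II$_1$ factor $\Fc$ so that the trace restricts to the integral.
Every II$_1$ factor admits such an embedding.
Bounded random variables on $\Omega$ are regarded as elements of $\Fc$.

\begin{lemma}\label{lem:model}
Let $g$ be a polynomial with $g(0)=0$ and $g'(0)\ne0$, and let $Q$ be a commuting tuple of injective elements of $\Mcal$.
Let $\zeta:\Omega\to\Tbb^d$ be uniformly distributed and let $c:\Omega\to\Cpx^d$ be bounded and independent of $\zeta$.
Suppose $\|c_i\|+\|Q_i\|\,\|g\|_\infty<1$ for all $i$.
Then
\[
\big(1\otimes c_i+Q_i\otimes g(\zeta_i)\big)_{i=1}^d\in\Dc(\Mcal\vnt\Fc).
\]
\end{lemma}
\begin{proof}
Since $c$ is a uniform limit of finite-valued functions of $c$, we may assume that it takes finitely many values.
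Let $q\in\Fc$ be the indicator function of a level set of $c$ having positive measure.
By independence, $\zeta$ is uniformly distributed on this set.
Working in $\Mcal\vnt q\Fc q$ and then taking the direct sum over $q$, we may therefore assume that $c$ is a constant, $\lambda\in\Cpx^d$.

Fix $N\ge2$.
Partition $\Tbb$ into $N$ equal arcs centered at the $N$-th roots of unity, and let $u_i$ be the center of the arc containing $\zeta_i$.
The $N^d$ joint spectral projections of $(u_1,\ldots,u_d)$ have equal traces.
As $\Fc$ is a factor, they are the diagonal matrix units of a unital copy of $M_N(\Cpx)^{\otimes d}$ in $\Fc$.
After a discrete Fourier transform in each tensor factor, $u_i$ is the cyclic shift in the $i$-th factor.
Hence,
\[
\|\zeta_i-J_i\|_2\le\pi/N+N^{-1/2}.
\]
It follows that $\|g(\zeta_i)-g(J_i)\|_2\to0$ as $N\to\infty$.

The matrix $G=g(J)$ is similar to $J$, because $g(0)=0\ne g'(0)$.
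By von Neumann's inequality, $\|G\|\le\|g\|_\infty$.
So Lemma~\ref{lem:nil} shows that $(\lambda_i+Q_i\otimes g(J_i))_{i=1}^d$ belongs to $\Dc(\Mcal\vnt\Fc)$.
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $T$ is the limit of its multiples $tT$ as $t\uparrow1$, we may assume $\max_i\|T_i\|<1$.
Let $0<\eps<1/10$ be so small that $\|T_i\|\le1-5\eps$ for all $i$.

Let $\Gamma\subset\Tbb$ be a closed arc of normalized length $1-\eps$.
By Runge's theorem, $1/z$ is a uniform limit of polynomials on $\Gamma$, and we may perturb these to have nonzero constant term.
Multiplying by $z$, we find a polynomial $g$ with
\[
g(0)=0,\qquad g'(0)\ne0,\qquad|g-1|\le\eps^2\text{ on }\Gamma.
\]
Apply Proposition~\ref{prop:split} with $r=\eps/(1+\|g\|_\infty)$, to obtain $p_k$, $\lambda_k$, $Q_k$, $T^0$ and $X$.
Then
\begin{equation}\label{eq:sizes}
|\lambda_{k,i}|\le1-4\eps,\qquad\|Q_{k,i}\|\,\|g\|_\infty\le\eps.
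\end{equation}

Let $\Sigma=\{x+y\sqrt{-1}\mid-\eps\le x,y<\eps\}$.
For $z\in\Cpx$, let $[z]$ be the point of $\Sigma$ that is congruent to $z$ modulo the lattice $2\eps(\mathbb Z+\mathbb Z\sqrt{-1})$.
Let $\Omega=\Tbb^d\times\Sigma^d$, with the uniform probability measure and with coordinates $(\zeta,w)$.
For each $k$, define $c_k:\Omega\to\Cpx^d$ by
\[
c_{k,i}=\lambda_{k,i}+\big[w_i+(g(\zeta_i)-1)\lambda_{k,i}\big].
\]
For every $a\in\Cpx$, the map $z\mapsto[z+a]$ preserves Lebesgue measure on $\Sigma$.
Thus, the conditional distribution of $c_k$ given $\zeta$ is always the uniform distribution on $\lambda_k+\Sigma^d$.
In particular, $c_k$ is independent of $\zeta$.
Moreover, $\|c_{k,i}\|\le1-2\eps$, by~\eqref{eq:sizes}.
Applying Lemma~\ref{lem:model} in each corner $p_k\Mcal p_k$ and taking the direct sum, we see that the operators
\[
D_i=\sum_{k=1}^m\big(p_k\otimes c_{k,i}+Q_{k,i}\otimes g(\zeta_i)\big)
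\]
form a tuple $D\in\Dc(\Mcal\vnt\Fc)$.

Let $\Omega_0$ be the set of $(\zeta,w)$ such that $\zeta_i\in\Gamma$ and $w_i\in(1-2\eps)\Sigma$ for all $i$, and let $\chi\in\Fc$ be its indicator function.
The measure of $\Omega_0$ is
\[
\big((1-\eps)(1-2\eps)^2\big)^d\ge1-5d\eps.
\]
On $\Omega_0$, we have $|(g(\zeta_i)-1)\lambda_{k,i}|\le\eps^2$, so no reduction modulo the lattice takes place in the definition of $c_{k,i}$.
Therefore, $c_{k,i}=g(\zeta_i)\lambda_{k,i}+w_i$ on $\Omega_0$, for all $k$ and $i$.
It follows that
\begin{equation}\label{eq:match}
D_i(1\otimes\chi)=T_i^0\otimes g(\zeta_i)\chi+1\otimes w_i\chi.
\end{equation}
Now set
\begin{gather*}
T_i'=T_i\otimes g(\zeta_i)\chi+1\otimes w_i\chi+D_i\big(1\otimes(1-\chi)\big),\\
Y=X\otimes\chi+1\otimes(1-\chi).
\end{gather*}
The projection $1\otimes\chi$ commutes with $D_i$, $T_i'$ and $Y$.
The operator $Y$ is injective, and~\eqref{eq:match} together with $XT_i^0=T_iX$ gives $YD_i=T_i'Y$.
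The tuple $T'$ is contractive, since $D$ is contractive and
\[
\|T_i'(1\otimes\chi)\|\le(1-5\eps)(1+\eps^2)+2\eps<1.
\]
By Proposition~\ref{prop:inter}, $T'\in\Dc(\Mcal\vnt\Fc)$.
Finally,
\[
\|T'-T\otimes1\|_2\le\eps^2+2\eps+2\sqrt{5d\eps}.
\]
Letting $\eps\to0$, we conclude $T\otimes1\in\Dc(\Mcal\vnt\Fc)$.
\end{proof}

\section{Almost commuting tuples}\label{sec:almost}

We use tracial ultraproducts along a free ultrafilter $\omega$ on the positive integers.
Recall that a contraction in such an ultraproduct lifts to a sequence of contractions,
that a self-adjoint element with spectrum in an interval lifts to self-adjoint elements with spectra in that interval,
and that a finite partition of $1$ into projections lifts to a sequence of such partitions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails for some $\eps\in(0,1)$.
Then for every $n$ there are $(\Mcal_n,\tau_n)$, a contractive, $\frac1n$-commuting tuple $T^{(n)}$ in $\Mcal_n$ and an integer $N_n\ge n$,
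such that no contractive, $n$-diagonalizable tuple in $\Mcal_n\otimes M_{N_n}(\Cpx)$ is at distance less than $\eps$ from $T^{(n)}\otimes1$.
Let
\[
\Mcal=\prod_\omega\Mcal_n,\qquad\Fc=\prod_\omega M_{N_n}(\Cpx),\qquad\Nc=\prod_\omega\big(\Mcal_n\otimes M_{N_n}(\Cpx)\big).
\]
Then $\Fc$ is a II$_1$ factor.
The algebra $\Nc$ contains commuting copies of $\Mcal$ and $\Fc$, and its trace factors on their products.
So they generate a copy of $\Mcal\vnt\Fc$.
The sequence $(T^{(n)})$ defines a contractive, commuting tuple $T$ in $\Mcal$.
By Theorem~\ref{thm:exact}, there is a contractive, diagonalizable tuple $X$ in $\Nc$ with $\|X-T\otimes1\|_2<\eps/2$.

Write $X$ as in~\eqref{eq:diag}, with all $p_k$ nonzero.
Then $|\lambda_{k,i}|\le1$.
Absorbing the polar part of $S$ into the $p_k$ and rescaling, we may assume $1\le S\le K$ for some $K$.
Lift $(p_k)_{k=1}^m$ to partitions $(p_k^{(n)})_{k=1}^m$ and $S$ to elements $S_n$ with $1\le S_n\le K$.
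Let
\[
X_i^{(n)}=S_n\bigg(\sum_{k=1}^m\lambda_{k,i}\,p_k^{(n)}\bigg)S_n^{-1}.
\]
These tuples represent $X$ and satisfy $\|(X^{(n)})^\alpha\|\le K$ for all $\alpha$.
Since $X$ is contractive, there are contractive tuples $U^{(n)}$ with $\lim_\omega\|X^{(n)}-U^{(n)}\|_2=0$.
Apply Lemma~\ref{lem:repair} to $X^{(n)}$ and $U^{(n)}$, with $r=1-\eps/4$.
We obtain contractive tuples that represent $rX$ and are $C$-diagonalizable, where $C=\max(m,\kappa K)$ does not depend on $n$.
Since $\|rX-T\otimes1\|_2<3\eps/4$, for some $n\ge C$ the $n$-th of these tuples is at distance less than $\eps$ from $T^{(n)}\otimes1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:McDuff}]
Let $\delta_0$ and $C$ be given by Theorem~\ref{thm:main} for $\eps/2$, and fix an integer $N\ge\max(C,2)$.
Put $\delta=\delta_0/2$, and let $T$ be a contractive, $\delta$-commuting tuple in $\Mcal$.
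We may write $\Mcal=\Mcal_0\vnt\overline\bigotimes_{j\ge1}M_N(\Cpx)$.
Let $T^{(m)}$ be the conditional expectation of $T$ onto $\Mcal_0\otimes M_N(\Cpx)^{\otimes m}$.
For large $m$, this tuple is contractive, $\delta_0$-commuting and within $\eps/2$ of $T$.
Apply Theorem~\ref{thm:main} to it, using the next tensor factor for the amplification.
\end{proof}

Amplification does not change $*$-distributions, so it is invisible in the following consequence.

\begin{cor}
Suppose $\Mcal$ embeds, preserving the trace, into a tracial ultraproduct of matrix algebras.
Then every contractive, commuting tuple in $\Mcal$ is a limit in $*$-distribution of contractive, simultaneously diagonalizable tuples of matrices.
\end{cor}
\begin{proof}
Lifting the tuple to contractions and passing to a subsequence,
we find contractive, $\delta_n$-commuting tuples of matrices that converge to it in $*$-distribution, with $\delta_n\to0$.
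By Theorem~\ref{thm:main}, suitable amplifications of these are at $\|\cdot\|_2$-distance tending to $0$ from contractive, diagonalizable tuples.
\end{proof}

For band matrices, no increase in size is needed.
We say that a matrix has {\em bandwidth at most $b$} if its $(j,k)$ entry vanishes whenever $|j-k|>b$.

\begin{cor}\label{cor:band}
For every $d,b\ge1$ and $\eps>0$, there is $\delta>0$ such that, for every $n$,
every contractive, $\delta$-commuting $d$-tuple in $M_n(\Cpx)$ of bandwidth at most $b$
is within $\eps$, in $\|\cdot\|_2$, of a contractive, commuting tuple in $M_n(\Cpx)$.
\end{cor}
\begin{proof}
Let $\delta_0$ and $C$ be given by Theorem~\ref{thm:main} for $\eps/2$.
Fix an integer $N\ge C$, let $\eta=\min(\eps/6,\delta_0/20)$ and choose $m$ with $2\sqrt{2b/m}\le\eta$.
Fix a finite, $\eta$-dense subset $\Lambda$ of the set of contractive tuples in $M_m(\Cpx)$.

Let $T$ be a contractive, $\eta$-commuting tuple in $M_n(\Cpx)$ of bandwidth at most $b$.
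We modify it three times.
First, compress it to consecutive diagonal blocks of size $m$, the last of which may be incomplete.
This changes each $T_i$ by a matrix of norm at most $2$ and rank at most $2bn/m$.
Second, replace each complete block by a nearest member of $\Lambda$.
Third, replace by zero the incomplete block and fewer than $N$ copies of each member of $\Lambda$, so that the remaining multiplicities are divisible by $N$.
The third step affects at most $m(N|\Lambda|+1)$ coordinates.
So there is $n_0$, independent of $T$, such that for $n\ge n_0$ the result is within $3\eta$ of $T$ and is unitarily equivalent to $(T^0\otimes1_N)\oplus0$,
where the zero summand has size at most $n/2$.
This tuple is $13\eta$-commuting, so $T^0$ is $13\sqrt2\,\eta$-commuting, and $13\sqrt2\,\eta\le\delta_0$.
Theorem~\ref{thm:main}, applied to $T^0$, gives the desired commuting tuple.

For each of the finitely many $n<n_0$, a suitable $\delta$ exists by compactness.
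\end{proof}

\section{The need for amplification}\label{sec:nec}

We now show that, in Theorem~\ref{thm:main} with $\eps=1/10$, the constant $C$ must grow at least like a multiple of $\sqrt d$.
We use Warren's theorem~\cite{Wa68}:
if $K\ge v$, then $K$ real polynomials of degree at most $3$ in $v$ real variables realize at most $(12eK/v)^v$ sign patterns in $\{-1,1\}^K$.

\begin{prop}\label{prop:nec}
Let $N\ge1$ and $d=2000N^2$.
For all sufficiently large $n$, there is a contractive, commuting $d$-tuple $T$ in $M_{2n}(\Cpx)$ such that
\[
\|T\otimes1_N-T'\|_2\ge\frac1{10}
\]
for every diagonalizable tuple $T'$ in $M_{2n}(\Cpx)\otimes M_N(\Cpx)$.
\end{prop}
\begin{proof}
Let $K=dn^2$.
Regard $\sigma\in\{-1,1\}^K$ as a $d$-tuple of $n\times n$ matrices $\sigma_i$, and let
\[
T_i(\sigma)=\frac1{3\sqrt n}\begin{pmatrix}0&\sigma_i\\0&0\end{pmatrix}.
\]
These matrices commute.
The norm of a random $n\times n$ sign matrix, divided by $\sqrt n$, tends to $2$ in probability~\cite{YBK88}.
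So, for large $n$, the tuple $T(\sigma)$ is contractive for at least $2^{K-1}$ choices of $\sigma$.

Every diagonalizable tuple in $M_{2nN}(\Cpx)$ has the form
\begin{equation}\label{eq:param}
T_i'=\sum_{k=1}^{2nN}\lambda_{k,i}\,x_ky_k^{\mathsf T},\qquad(x_k,y_k\in\Cpx^{2nN},\ \lambda_k\in\Cpx^d).
\end{equation}
When $4nN\ge d$, this involves at most $v=32n^2N^2=0.016K$ real parameters.
Let $X_i$ be the upper right $n\times n$ block of the normalized partial trace of $T_i'$ over $M_N(\Cpx)$.
The real parts of the entries of $X_1,\ldots,X_d$ are $K$ nonzero polynomials of degree $3$ in the parameters.
By Warren's theorem, they realize at most $(750e)^v\le2^{11v}=2^{0.176K}$ sign patterns.

Suppose $\|T(\sigma)\otimes1_N-T'\|_2<1/10$ for some $T'$ of the form~\eqref{eq:param}.
Perturbing the parameters, we may assume that none of these polynomials vanishes.
The partial trace does not increase $\|\cdot\|_2$, so, for every $i$,
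\[
\frac1{2n}\sum_{a,b=1}^n\bigg|\frac{\sigma_i(a,b)}{3\sqrt n}-X_i(a,b)\bigg|^2<\frac1{100}.
\]
Each position where $\sigma_i$ and the real part of $X_i$ have opposite signs contributes at least $1/(9n)$ to the sum.
Thus, $\sigma$ differs from one of the realized sign patterns in at most $0.18K$ positions.
A Hamming ball of that radius has at most $2^{0.69K}$ elements, since the binary entropy of $0.18$ is less than $0.69$.
Hence, there are at most $2^{0.866K}$ such $\sigma$.
For large $n$, this is less than $2^{K-1}$.
\end{proof}

The tuples in Proposition~\ref{prop:nec} commute, so they are not counterexamples to Question~\ref{q:Ros}.
They show that, for long tuples, an answer without amplification cannot pass through diagonalizable approximants.
For pairs, the theorem of Motzkin and Taussky leaves this route open.

\begin{ques}
When $d=2$ and $\Mcal$ is a matrix algebra, does Theorem~\ref{thm:main} hold with $N=1$?
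\end{ques}

Our proof is by compactness, and it gives no bounds on $\delta$ or $C$.

\begin{ques}
For fixed $d$, can $1/\delta$ and the amplification $N$ in Theorem~\ref{thm:main} be taken polynomial in $1/\eps$?
\end{ques}

\end{document}
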